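\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\Din}{D_{\rm in}}
\newcommand{\Dout}{D_{\rm out}}

\title{\bf Excess entropy and singularity development in holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a homogeneous and isotropic black brane of $AdS_4$ Einstein--scalar
gravity breaks down in finite boundary time if its entropy density exceeds that
of the Schwarzschild brane of the same energy. The result holds for any scalar
potential with scale invariant boundary conditions, and nothing is assumed about
the late-time state. We extend it to Buchel's sBBL model with its source turned
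on. For every coupling, source and energy density, that model has an open set of
initial data with finite lifetime.
\end{abstract}

\tableofcontents

\section{Introduction}

A black brane in holography is expected to relax to equilibrium. Bosch, Buchel
and Lehner (BBL) \cite{BBL} found numerically that this fails in the model of
\cite{BP}: below a critical energy the horizon grows without bound in finite
boundary time. Buchel \cite{Buchel} then built a version of the model from a
superpotential (sBBL) and argued that the singularity persists. His evidence is a
set of simulations that stop before a divergence of the area or of the curvature
can be established. He also asked for a realization in string theory.

The available analytic test goes back to Penrose \cite{Penrose}, and was applied
to $AdS$ scalars in \cite{HHM}. If a solution exists forever \emph{and settles
down}, its horizon area cannot exceed that of the largest equilibrium black hole
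of the same energy. Among static, asymptotically Schwarzschild--$AdS$ branes the
largest is the Schwarzschild one \cite{XY}. Folkestad \cite{Folkestad} constructed
scalar data that violate the resulting inequality. Engelhardt and Nally \cite{EN}
recently proved the spherical inequality from a weak fake superpotential and
related its violations to vacuum decay; see also \cite{HY}, and \cite{Ellithy}
for a weaker final state hypothesis in flat space. These are statements about
initial data or about an assumed end state. They leave open whether violating data
can evolve smoothly forever, oscillating or running away slowly. Finite-time
crunches are known analytically for special data obtained from instantons
\cite{HH}. For other negative energy data they were inferred from the absence of a
final black hole.

Here we control the evolution itself, in planar symmetry:
\begin{itemize}
\item With scale invariant boundary conditions and any potential, \emph{every}
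violation of the Penrose inequality forces a finite lifetime, bounded in terms of
the initial data (Theorem \ref{t1}). The threshold is sharp.
\item The same bound holds with the source of the sBBL model, when the source is
small on the time scale of the bound (Theorem \ref{t2}).
\item The sBBL model has such data for all couplings, sources and energies
(Theorem \ref{t3}).
\end{itemize}
We do not determine which local invariant diverges at the breakdown.

The proof follows the renormalized area of an extremal surface in time. Its first
derivative is a momentum flux, as in \cite{FD}. Its second derivative is fixed by
the null energy, as in the holographic proofs of the quantum null energy condition
\cite{KL,LLS}. We show that the first derivative is bounded by the area and the
second derivative. The constant in this bound is good enough for Levine's
concavity argument \cite{Levine}, which we use in test function form \cite{MP}.

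Section \ref{general} treats a general potential, and section \ref{models} treats
the sBBL, BBL and supergravity models. We conclude in section \ref{concl}. Two
lemmas are proved in appendix \ref{app}.

\section{Horizons with excess entropy}\label{general}

\subsection{Setup and the lifetime bound}

We consider scalars $\Phi\in\mathbb R^n$ with a smooth potential,
\begin{equation}
\mathcal L=\tfrac12R-|\partial\Phi|^2-\cP(\Phi),\qquad \cP=-3+O(|\Phi|^2),
\end{equation}
and solutions
\begin{equation}
ds^2=g_2+\Sigma^2(dx_1^2+dx_2^2),
\end{equation}
where $g_2$, $\Sigma$ and $\Phi$ depend only on time and the radial direction. A
horizon at $\Sigma_h$ has entropy density $s=2\pi\Sigma_h^2$. The Schwarzschild
brane has energy density $\cE=\Sigma_h^3$.

Set $z=1/\Sigma$, $\hat g=z^2g_2$ and $w^2=|dz|^2_{\hat g}$. We call a solution
smooth if $\hat g$, $z$ and $\Phi$ extend smoothly to the boundary $z=0$, with
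$\Phi=0$ there. This is the asymptotic behaviour used in \cite{BBL,Buchel}.
Boundary time $t$ is the proper time of $\hat g$. Along curves orthogonal to the
boundary the Einstein equations give
\begin{equation}
\Phi=\alpha z+\beta z^2+O(z^3),\qquad w^2=1+|\alpha|^2z^2-2mz^3+O(z^4),\qquad
\dot m=-2\dot\alpha\cdot\beta-\alpha\cdot\dot\beta. \label{uv}
\end{equation}
The enthalpy density (energy density plus pressure) is
\begin{equation}
H=3m+4\alpha\cdot\beta .
\end{equation}
We call the boundary conditions \emph{scale invariant} if some components of
$\alpha$ vanish and the remaining components of $\beta$ are the gradient of a
homogeneous cubic in $\alpha$, possibly zero. By \eqref{uv}, $H$ is then
conserved, and $H=\frac32\cE$.

An \emph{extremal slice} is a spacelike geodesic of the two-dimensional metric
$\Sigma^2g_2$. On such a slice let $q$ be the arc length, increasing outward, and
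let $n$ be the future $\hat g$-unit normal. Write $\Pi=n(\Sigma)$ and
$\Phi_n=n(\Phi)$. The outgoing and ingoing null expansions have the signs of
$\Pi+\Sigma^2\Sigma_q$ and $\Pi-\Sigma^2\Sigma_q$.

Initial data are given on an extremal slice $\cS$ running from a point $O_h$ to
the boundary at $t=0$. We call $\cS$ \emph{admissible} if the outgoing expansion is
non-positive at $O_h$ and the ingoing expansion is negative away from $O_h$. This
includes time-symmetric data outside an outermost minimal plane. It also covers
the null data of \cite{BBL,Buchel}: the apparent horizon can be joined to the
boundary by an admissible slice arbitrarily close to the initial light ray
(appendix \ref{slices}). Three finite numbers summarize the data:
\begin{equation}
\Sigma_h=\min_{\cS}\Sigma,\qquad
\Pi_*=\sup_{\cS}\big(|\Pi|+\Sigma|\Phi_n|\big),\qquad
I_*=\sup_{X\in\cS}\int_X^\infty(\Sigma_q-1)\,dq\ \ge0 .
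\end{equation}

A solution is \emph{regular up to time $T$} if the smooth development of the data
contains the boundary segment $[0,T]$. The outgoing light ray that arrives at time
$T$ then starts at a point $O\in\cS$. Together with $\cS$ and the boundary it
encloses a compact region $\cR$. Singularities outside $\cR$ are allowed. The
\emph{lifetime} is the supremum of such $T$. We take short-time existence for
granted; the upper bounds below do not use it.

\begin{theorem}\label{t1}
There is a numerical constant $C_0$, independent of $\cP$, with the following
property. For admissible data and $0<\delta\le1$ put
\begin{equation}
T_0=C_0\left[\frac1{\delta^3\Sigma_h}+\frac{\Pi_*}{\delta\,\Sigma_h^3}
+\Big(\frac{I_*}{\delta\,\Sigma_h^3}\Big)^{1/2}\right]. \label{T0}
\end{equation}
No solution is regular up to time $T_0$ while obeying
$H(t)\le\frac32(1-\delta)\Sigma_h^3$.
\end{theorem}

For scale invariant boundary conditions $H$ is constant, so
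\begin{equation}
\cE<\Big(\frac{s}{2\pi}\Big)^{3/2}\quad\Longrightarrow\quad\text{finite lifetime}.
\label{criterion}
\end{equation}
In particular, every black brane with $\cE\le0$ has finite lifetime. The
Schwarzschild brane exists forever, so \eqref{criterion} cannot be extended to
equality.

\subsection{Extremal slices and a virial identity}

\begin{lemma}\label{l1}
Let a solution with admissible data be regular up to time $T$. The extremal slices
from $O$ to the boundary times $0\le t<T$ form a smooth family in $\cR$. With $q$
measured from $O$,
\begin{equation}
ds^2=\Sigma^2\big(-N^2dt^2+dx_1^2+dx_2^2\big)+\frac{dq^2}{\Sigma^2},\qquad
N(t,0)=0,\quad N(t,\infty)=1, \label{gauge}
\end{equation}
and
\begin{equation}
|\Pi|\le\Sigma^2\Sigma_q,\qquad q^2\le\tfrac23\,T\,\Sigma^3. \label{causal}
\end{equation}
The functions $N$, $\Pi$ and $\Sigma-q$ are smooth in $(t,z)$ up to $z=0$.
\end{lemma}

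In this gauge $n=N^{-1}\partial_t$. In an orthonormal frame, the Einstein
equations for $R_{00}+R_{22}$, $R_{01}$, $R_{00}+R_{11}$ and $G_{00}$ read
\begin{align}
&(\Sigma^4N_q)_q=2N\big(|\Phi_n|^2+\Pi^2/\Sigma^2\big),\label{E1}\\
&\Pi_q=-\Sigma\,\Phi_q\cdot\Phi_n,\label{E2}\\
&\Pi_t+\Sigma^4\big[(N\Sigma_q)_q-2N_q\Sigma_q\big]
 =-N\Sigma\big(\Sigma^4|\Phi_q|^2+|\Phi_n|^2\big),\label{E3}\\
&2\Sigma\Sigma_{qq}+3\Sigma_q^2+\Pi^2/\Sigma^4+\Sigma^2|\Phi_q|^2
 +|\Phi_n|^2/\Sigma^2+\cP=0.\label{E4}
\end{align}
The potential appears only in \eqref{E4}, which is not needed in this section.
Define
\begin{equation}
I(t)=\lim_{q\to\infty}(\Sigma-q),\qquad D(t)=\lim_{q\to\infty}\Sigma^4N_q .
\end{equation}
Thus $-I$ is the renormalized area, per unit length, of the extremal surface
$\{t={\rm const},\ x_1=0\}$. By \eqref{E1}, $\Sigma^4N_q$ is positive and
non-decreasing in $q$, so
\begin{equation}
0\le N\le1,\qquad 0\le N_q\le D/\Sigma^4. \label{lapse}
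\end{equation}
At large $q$ we have $\Pi\to\dot I$, $\Pi_t\to\ddot I$, $N=1+O(z^3)$ and
\[
\Sigma_q=(w^2+z^4\Pi^2)^{1/2}=1+\tfrac12|\alpha|^2z^2-mz^3+O(z^4).
\]
It follows that
$\Sigma^4\Sigma_{qq}+\Sigma^5|\Phi_q|^2\to3m+4\alpha\cdot\beta$. The limit of
\eqref{E3} is therefore
\begin{equation}
\ddot I=D-H. \label{virial}
\end{equation}
This is a time-dependent form of the Smarr relation.

\subsection{Proof of Theorem \ref{t1}}\label{proof}

Suppose that a solution is regular up to time $T_0$. Under the symmetry
$(t,x_i)\to\lambda(t,x_i)$, $\Sigma\to\Sigma/\lambda$, the quantities $I_*$,
$\Pi_*$ and $H$ scale as $\lambda^{-1}$, $\lambda^{-2}$ and $\lambda^{-3}$. We use
it to set $T=T_0=\frac32$. For large $C_0$, \eqref{T0} then implies
\begin{equation}
\Sigma_O\equiv\Sigma(O)\ge\Sigma_h\ge\tfrac23C_0\delta^{-3}\ge1,\qquad
\Pi_*+I_*\le3\delta\Sigma_h^3/C_0. \label{scaled}
\end{equation}
We work on $0\le t\le1$, and introduce
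\begin{equation}
b=1-t,\quad \eta=\frac{\delta}{1000},\quad \rho=\frac{\Sigma_O}{\eta^2b^2},\quad
q_0=\rho^{3/2},\quad \ell=q-q_0,\quad x=\frac\ell\Sigma .
\end{equation}
For $q\ge q_0$, \eqref{causal} and \eqref{scaled} give
\begin{equation}
\Sigma\ge\rho,\qquad \ell\le q\le\Sigma^{3/2},\qquad
|\Pi|\,dq\le\Sigma^2d\Sigma,\qquad \rho^{-1/2}\le\eta b. \label{basic}
\end{equation}
Integrals over $q$ run from $q_0$ to $\infty$ unless stated otherwise, and
integrals over $t$ run from $0$ to $1$. Split $D=\Din+\Dout$, where
\begin{equation}
\Din=\Sigma^4N_q\big|_{q_0},\qquad
\Dout=2\int N\big(|\Phi_n|^2+\Pi^2/\Sigma^2\big)dq,
\end{equation}
and set
\begin{equation}
J=\int N\big(\Sigma^2x_q^2+\ell^2|\Phi_q|^2\big)dq,\qquad \Sigma x_q=1-x\Sigma_q .
\end{equation}

\paragraph{The horizon bounds $D$ from below.}
Divide \eqref{E3} by $\Sigma^4$, drop its non-positive right side, and integrate
over all $q\ge0$. Let $Z=\int_0^\infty\Pi\,\Sigma^{-4}dq$. Since $\Sigma_t=N\Pi$,
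we have $\dot Z\le\int_0^\infty\Pi_t\Sigma^{-4}dq$. Hence
\[
1+\dot Z\le2\int_{\Sigma_O}^\infty(\Sigma^4N_q)\frac{d\Sigma}{\Sigma^4}
\le\frac23\Big(\frac{\Din}{\Sigma_O^3}+\frac{\Dout}{\rho^3}\Big).
\]
The static case of this step is the bound of \cite{XY}. By \eqref{causal},
$|Z|\le1/\Sigma_O$. Multiplying by $b^5$ and integrating the $\dot Z$ term by
parts, we find
\begin{equation}
\int b^5(\Din+\eta^6\Dout)\,dt\ge\tfrac14\Sigma_O^3-3\Sigma_O^2. \label{step1}
\end{equation}

\paragraph{$J$ and $D$ bound the velocity.}
By \eqref{E2},
\[
\dot I=\int(Nx\Pi)_q\,dq
=\int N\big(x_q\Pi-\ell\,\Phi_q\cdot\Phi_n\big)dq+\int N_qx\Pi\,dq .
\]
The last integral is at most $D\int_\rho^\infty\Sigma^{-3/2}d\Sigma$ in absolute
value. Applying the Cauchy--Schwarz inequality to the other one gives
\begin{equation}
|\dot I|\le\big(\tfrac12J\Dout\big)^{1/2}+2\eta bD. \label{step2}
\end{equation}

\paragraph{The area bounds $J$.}
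Multiply \eqref{E3} by $\ell^2/\Sigma^5$, drop the $|\Phi_n|^2$ term, and use the
identity
\[
N\Sigma^2x_q^2-\frac{\ell^2}\Sigma(N\Sigma_q)_q
=N-\Big(\frac{N\ell^2\Sigma_q}\Sigma\Big)_q .
\]
Since $N\le1$, the integral of the right side is at most
$\lim_{q\to\infty}(\ell-N\ell^2\Sigma_q/\Sigma)=I+q_0$. Thus
\[
J\le I+q_0+2\int\frac{\ell^2N_q\Sigma_q}\Sigma dq-\int\frac{\ell^2\Pi_t}{\Sigma^5}dq .
\]
The third term is at most $2D/\rho\le2\eta^2b^2D$. For the fourth, define
$Y=\int\ell^2\Pi\,\Sigma^{-5}dq$. Then
\[
-\int\frac{\ell^2\Pi_t}{\Sigma^5}dq
=-\dot Y-5\int\frac{N\ell^2\Pi^2}{\Sigma^6}dq-2\dot q_0\int\frac{\ell\,\Pi}{\Sigma^5}dq
\le-\dot Y+4\dot q_0\,\rho^{-1/2}.
\]
As $\dot q_0=3q_0/b$, the last term is at most $12\eta q_0\le q_0$. Therefore
\begin{equation}
J\le I+2q_0+2\eta^2b^2D-\dot Y. \label{step3}
\end{equation}

To estimate $Y$, integrate \eqref{lapse} and then integrate by parts:
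\begin{equation}
1-N\le D\int_q^\infty\frac{dq}{\Sigma^4}
\le4D\int_\Sigma^\infty\frac{q\,d\Sigma}{\Sigma^5}\le2D\,\Sigma^{-5/2}. \label{oneN}
\end{equation}
Insert $1=N+(1-N)$ in the definition of $Y$. Both $\ell^4/\Sigma^8$ and
$\ell^2/\Sigma^5$ are at most $q^{-4/3}$, whose integral is $3\rho^{-1/2}$. By
Cauchy--Schwarz the first part is at most $(\frac32\eta bD)^{1/2}$. By
\eqref{oneN} and \eqref{basic} the second is at most $\frac43D\rho^{-3/2}$. At
$t=0$ we can instead use $|\Pi|\le\Pi_*$. We obtain
\begin{equation}
|Y|\le2\eta b^3D+b^{-2},\qquad |Y(0)|\le3\Pi_*. \label{Y}
\end{equation}

\paragraph{Integration in time.}
Multiply \eqref{virial} by $b^5$ and integrate by parts, using
$\int b^4\dot I\,dt=4\int b^3I\,dt-I(0)$. The result can be written as
\begin{equation}
\int\big(b^5D-10b^4\dot I+20b^3I\big)dt=\int b^5H\,dt-\dot I(0)+5I(0). \label{weighted}
\end{equation}
On the right, $|\dot I(0)|\le\Pi_*$ and $I(0)\le\Sigma_O+I_*$. On the left,
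\eqref{step2} and the inequality of arithmetic and geometric means give
\[
10b^4\dot I\le\tfrac34b^5\Dout+17b^3J+20\eta b^5D .
\]
Next use \eqref{step3}. We have $b^3q_0=\eta^{-3}\Sigma_O^{3/2}$ and
$\int b^3\dot Y\,dt=3\int b^2Y\,dt-Y(0)$, so \eqref{Y} yields
\[
20\int b^3I\,dt\ge20\int b^3J\,dt-130\eta\int b^5D\,dt
-40\eta^{-3}\Sigma_O^{3/2}-60(\Pi_*+1).
\]
The essential point is that $20>17$ and $1>\frac34$. What remains of the integrand
on the left of \eqref{weighted} is $3b^3J$ plus $b^5$ times
\[
\Din+\tfrac14\Dout-150\eta D\ \ge\ \eta D+\big(1-\tfrac\delta5\big)(\Din+\eta^6\Dout).
\]
With \eqref{step1}, and a numerical constant $C$, we arrive at
\begin{multline}
\tfrac14\big(1-\tfrac\delta5\big)\Sigma_O^3+\eta\int b^5D\,dt+3\int b^3J\,dt\\
\le\int b^5H\,dt+C\big(\Pi_*+I_*+\Sigma_O^2+\delta^{-3}\Sigma_O^{3/2}\big).
\label{master}
\end{multline}

So far nothing has been assumed about $H$. Under the hypothesis of the theorem,
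$\int b^5H\,dt\le\frac14(1-\delta)\Sigma_O^3$. By \eqref{scaled}, the last term of
\eqref{master} is at most $C'\delta\Sigma_O^3/C_0$ with $C'$ numerical. Hence
$\frac15\le C'/C_0$, which is false for large $C_0$. \qed

\section{The sBBL model and its relatives}\label{models}

\subsection{Turning on the source}

In the notation of \cite{Buchel}, the sBBL model has $\Phi=\frac12(\phi,\chi)$ and
\begin{equation}
\begin{split}
&\cP=4(\partial_\phi W)^2+4(\partial_\chi W)^2-3W^2,\\
&W=1+\tfrac14\phi^2+\tfrac12\chi^2+\tfrac3{160}\phi^4+\tfrac3{104}\chi^4
+\big(\tfrac1{24}+\tfrac g{36}\big)\phi^2\chi^2 .
\end{split}
\end{equation}
The scalar $\phi$ is quantized with $\Delta=1$, and $\chi$ falls off as $z^4$. So
$\alpha=\frac12(p_1(t),0)$ and $\beta=\frac12(p_2,0)$, where $p_2$ is the constant
source. By \eqref{uv}, the conserved energy density and the enthalpy are
\begin{equation}
\cE=2m+4\alpha\cdot\beta,\qquad H=\tfrac32\cE-2\alpha^1(t)\,\beta^1. \label{Hsource}
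\end{equation}
The enthalpy now contains an expectation value on which we have no a priori bound.
The scalar field equation controls its time average.

\begin{lemma}\label{l2}
Let $\cP$ be a polynomial with $\partial_1\cP=-4\Phi^1+O(|\Phi|^2)$. In the setting
of section \ref{proof},
\begin{equation}
\Big|\int b^5\alpha^1\,dt\Big|
\le C_\cP\Big(\int b^5D\,dt+\int b^3J\,dt+\Pi_*+1\Big),
\end{equation}
where $C_\cP$ depends only on $\cP$.
\end{lemma}

\begin{theorem}\label{t2}
For each $g$ there is a constant $c>0$ such that admissible sBBL data with
\begin{equation}
\cE\le(1-\delta)\Sigma_h^3,\qquad |p_2|\,T_0^2\le c\,\delta \label{sourcecrit}
\end{equation}
have lifetime at most $T_0$.
\end{theorem}

\begin{proof}
Suppose otherwise, and rescale to $T_0=\frac32$. The product $p_2T_0^2$ is
invariant, so for small $c$ we have $2|\beta^1|C_\cP\le\eta$. By \eqref{Hsource}
and Lemma \ref{l2},
\[
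\int b^5H\,dt\le\tfrac14(1-\delta)\Sigma_O^3
+\eta\Big(\int b^5D\,dt+\int b^3J\,dt+\Pi_*+1\Big).
\]
The two integrals are absorbed by the left side of \eqref{master}. We reach the
same contradiction as before.
\end{proof}

\subsection{Initial data with finite lifetime}

Take time-symmetric data, $\Pi=\Phi_n=0$, so that $\Sigma_q=w$ and $\Pi_*=0$. With
a prime denoting $d/d\Sigma$, the constraint \eqref{E4} becomes
\begin{equation}
\big(w^2\Sigma^3e^h\big)'=-\cP\,\Sigma^2e^h,\qquad h'=\Sigma|\Phi'|^2. \label{constraint}
\end{equation}
Choose any profile $\Phi(\Sigma)$ along which $\cP<0$, and integrate from
$w(\Sigma_h)=0$. Then $w>0$ for $\Sigma>\Sigma_h$, and the data are admissible.

We use two properties of \eqref{constraint} for a single scalar with
$\cP=-3-2\Phi^2+O(\Phi^4)$.
\begin{itemize}
\item If $\cP=W_\Phi^2-3W^2$ and the profile obeys $\Sigma\Phi'=-W_\Phi/W$, then
$e^h\propto1/W$. The general solution is
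\begin{equation}
w^2=W^2-MW/\Sigma^3, \label{flow}
\end{equation}
with $M$ constant.
\item The function $e=\Sigma^3(1+\frac12\Phi^2-w)$ tends to $m+\alpha\beta$ at the
boundary, and obeys
\[
2w\,\partial_ze=-\Sigma^4(w\Sigma\Phi'+\Phi)^2+3z^2e^2+O(\Sigma^4\Phi^4).
\]
The right side is bounded as long as $\Phi-\alpha z$ and
$z\partial_z(\Phi-\alpha z)$ are $O(z^2)$. We may therefore reset $\beta$ in a layer
$z<\epsilon$, and change $m+\alpha\beta$ and $I_*$ only by $O(\epsilon)$. The higher
Taylor coefficients at $z=0$ that a smooth evolution requires are arranged in the
same way.
\end{itemize}
Corners in a profile can also be smoothed at arbitrarily small cost, since
\eqref{constraint} involves only $\Phi$ and $\Phi'$.

\begin{theorem}\label{t3}
For every coupling $g$, source $p_2$ and energy density $\cE$, the sBBL model has
admissible data of finite lifetime. All sufficiently close admissible data with the
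same source also have finite lifetime.
\end{theorem}

\begin{proof}
Set $\chi=0$ and $\Phi=\phi/2$. Then $g$ drops out, and
\begin{equation}
W=1+\Phi^2+\tfrac3{10}\Phi^4,\qquad
\cP=W_\Phi^2-3W^2=-3-2\Phi^2-\tfrac9{25}\Phi^6-\tfrac{27}{100}\Phi^8<0 .
\end{equation}
Fix a small $a>0$. For $\Sigma\le1$ let $\Phi$ follow the flow
$\Sigma\Phi'=-W_\Phi/W$ with $\Phi(1)=a$. The ratio $(W_\Phi/W)^2$ is everywhere less
than $3$ and tends to zero at large $\Phi$. So the flow exists for all $\Sigma>0$,
and $W\Sigma^3$ increases from zero. For each $0<M<1$, \eqref{flow} thus has a
horizon $\Sigma_h\in(0,1)$.

For $\Sigma\ge1$ take $\Phi=a/\Sigma$, so that $\alpha=a$ and $\beta=0$. Here
$h=-\frac12\Phi^2$ and $-\cP e^h=3+\frac12\Phi^2+O(\Phi^4)$. Integrating
\eqref{constraint} from $\Sigma=1$ gives
\[
w^2\Sigma^3e^{-\Phi^2/2}
=\big[W(a)^2-MW(a)\big]e^{-a^2/2}+\Sigma^3-1+\tfrac12a^2(\Sigma-1)+O(a^4).
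\]
Comparing with \eqref{uv},
\begin{equation}
2m=M\big(1+O(a^2)\big)-a^2+O(a^4). \label{negative}
\end{equation}
The energy changes sign at a value $M_0=a^2+O(a^4)$, where $\Sigma_h>0$.

Now let $p_2$ and $\cE$ be given. By scaling, it suffices to find data with source
$p_2/\lambda^2$ and energy density $\cE/\lambda^3$ for some large $\lambda$. Smooth
the corner at $\Sigma=1$, install the source in a thin layer, and tune $M$ near
$M_0$ to obtain this energy. As $\lambda\to\infty$, $\Sigma_h$ stays bounded away
from zero and $I_*$ stays bounded. For large $\lambda$, both inequalities in
\eqref{sourcecrit} therefore hold strictly with $\delta=\frac12$. They involve only
$\cE$, $\Sigma_h$, $I_*$ and $\Pi_*$. So they survive small smooth perturbations of
the data, including those with $\chi\neq0$ and nonzero velocities.
\end{proof}

Equation \eqref{negative} also explains why the superpotential gives no protection.
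At $p_2=0$ there are data of negative energy, and by scaling the energy is unbounded
below. The sBBL model with $\Delta=1$ thus lacks the positive energy of a
supersymmetric theory. Its superpotential generates the fast falloff
$\Phi\sim z^2$. As shown in \cite{AHHM}, a superpotential of this type does not
bound the energy when the slow falloff is present.

\subsection{BBL and supergravity models}

The BBL model \cite{BBL} has
$\cP=-3-\frac12\phi^2+\chi^2+\frac12g\phi^2\chi^2$, with $\Delta=2$ for $\phi$.
Without the source its boundary conditions are scale invariant. Following
\cite{Folkestad}, use a logarithmic profile: $\phi=\chi=\sqrt2\ln(1/\Sigma)$ for
$\Sigma<1$, and $\phi=\chi=0$ for $\Sigma>1$. For $g<-6$ we have $\cP<0$ along the
profile. As $\Sigma_h\to0$, \eqref{constraint} gives
\begin{equation}
\cE\to1-\int_0^\infty(3-u^2-2gu^4)\,e^{-4u}du=\tfrac3{64}(g+6)<0 .
\end{equation}
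By \eqref{criterion} these data have finite lifetime. The range $g<-6$ includes the
value $g=-100$ used in \cite{BBL}.

Finally, consider the model called DG-B in \cite{Buchel}, a consistent truncation of
eleven-dimensional supergravity on $S^7$ \cite{DG}. With the gauge field turned off
and unit $AdS$ radius,
\begin{equation}
\cP=-2-\cosh2\Phi,\qquad W=\cosh\Phi .
\end{equation}
Impose the triple-trace boundary condition $\beta=f\alpha^2$ of Hertog and Horowitz
\cite{HH}, which is scale invariant. The flow is $\sinh\Phi=a/\Sigma$, and
\eqref{flow} has $\alpha=a$, $\beta=0$ and $2m=M$. After resetting $\beta$ to $fa^2$
in a thin layer,
\begin{equation}
H=3(m+\alpha\beta)+\alpha\beta=\tfrac32M+fa^3+O(\epsilon).
\end{equation}
For any $f\neq0$ this is negative when $fa<0$ and $M,\epsilon$ are small. These black
branes, and all others with excess entropy in this theory, have finite lifetime.

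\section{Conclusions}\label{concl}

In planar symmetry, Penrose's argument needs no assumption about the final state.
With scale invariant boundary conditions, a solution that exists for all boundary
time obeys $\cE\ge(s/2\pi)^{3/2}$ at every moment. A violation ends the regular
evolution within the time \eqref{T0}.

Two questions were posed in \cite{Buchel}. The first concerns the role of
supersymmetry. We proved that the sBBL model does break down in finite time, for an
open set of data at every coupling, source and energy. This occurs even in the
symmetric sector $\chi=0$, and above the critical energy of the linear instability.
It is not evidence that supersymmetric theories behave this way, because the
boundary condition of the model allows negative energy.

The second question concerns string theory. Our theorem applies to M-theory black
branes with a triple-trace deformation. That runaway is of the Hertog--Horowitz
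type, and a top-down version of the symmetry breaking mechanism of \cite{BP} is
still missing.

Three further points remain open.
\begin{itemize}
\item Our argument is by contradiction. It does not show whether the entropy density
or the curvature diverges at the breakdown.
\item We have not shown that a small perturbation of the unstable sBBL brane
eventually satisfies \eqref{sourcecrit}. That condition refers to a single slice, so
it can in principle be tested during a regular evolution.
\item With a source in the $\Delta=2$ quantization we have no analogue of Lemma
\ref{l2}. There Theorem \ref{t1} gives only an alternative: either the lifetime is
finite, or $\sup_tH\ge\frac32\Sigma_h^3$.
\end{itemize}

\appendix
\section{Proofs of the lemmas}\label{app}

\subsection{Construction of the slices}\label{slices}

\paragraph{Causal estimates.}
Every outgoing ray in $\cR$ reaches the boundary. Write $g_2=-2du\,(dr+A\,du)$,
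where $u\in[0,T]$ is the arrival time and $r$ is affine with $\Sigma/r\to1$. The
Raychaudhuri equation $\Sigma_{rr}=-\Sigma|\Phi_r|^2$ gives $\Sigma_r\ge1$. So the
outgoing expansion is positive in $\cR$, and $O\neq O_h$. The ingoing expansion is
negative on $\cS\cap\cR$ and near the boundary. By the Raychaudhuri equation it
stays negative in $\cR$. This proves the first inequality in \eqref{causal}, and
shows that $w$ is bounded below by a positive constant on $\cR$.

On an outward spacelike curve, $du<0$ and $\varpi=dr+A\,du>0$. The vector
$\partial_u-A\partial_r$ is future ingoing, so
\[
d\Sigma=\Sigma_r\varpi+(\Sigma_u-A\Sigma_r)\,du\ge\varpi,\qquad
dq^2=2\Sigma^2|du|\,\varpi\le2\Sigma^2|du|\,d\Sigma .
\]
Cauchy--Schwarz now gives $q^2\le2T\int\Sigma^2d\Sigma\le\frac23T\Sigma^3$.

\paragraph{The family of slices.}
Any geodesic of $\Sigma^2g_2$ belongs locally to a geodesic coordinate system of the
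form \eqref{gauge}. Hence \eqref{E2} holds along it, and \eqref{E1} is its Jacobi
equation.

Let $e_1$ be the $\hat g$-unit vector along $\nabla z$, and $e_0$ the future unit
vector tangent to the level sets of $z$. Write the inward unit tangent of the
geodesic as $\tau=\cosh\gamma\,e_1+\sinh\gamma\,e_0$. Then
$n=\sinh\gamma\,e_1+\cosh\gamma\,e_0$, and \eqref{E2} becomes
\begin{equation}
\frac{d\Pi}{dz}=-\frac{\tau(\Phi)\cdot n(\Phi)}{z\,w\cosh\gamma},\qquad
\sinh\gamma=-\frac{z^2\Pi}{w}. \label{ode}
\end{equation}
Since $e_0(\Phi)=O(z)$, the right side of the first equation is a smooth function of
position and $\Pi$ up to $z=0$, bounded by $C(1+|\Pi|)$. So a geodesic that stays in
$\cR$ reaches the boundary orthogonally, with bounded $\Pi$. It depends smoothly on
its initial direction.

Start from $\cS$ and rotate the initial direction at $O$ toward the future. The
Jacobi field has $N=0$ and $N_q>0$ at $O$, so by \eqref{E1} it is positive and
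increasing. The whole curve, including its endpoint, therefore moves to the future.
Being spacelike, it cannot cross the outgoing ray from $O$, so it stays in $\cR$. As
its initial direction approaches that ray, Gronwall's inequality for \eqref{ode}
gives $|\Pi|\to\infty$ uniformly along the curve. Then $|\tanh\gamma|\to1$ for $z>0$,
and the endpoint tends to $T$.

We can thus label the curves by their endpoint $t\in[0,T)$, which normalizes
$N(t,\infty)=1$. The Gauss lemma gives \eqref{gauge}. Finally,
$\Sigma_q=w\cosh\gamma=1+O(z^2)$, so $\Sigma-q$ is smooth in $(t,z)$ up to $z=0$.
\qed

\paragraph{Null data.}
Let a solution be smooth near an ingoing ray, from the boundary down to an apparent
horizon. Launch a geodesic outward from the horizon in a spacelike direction close to
the ray. It stays close to the ray until it enters a neighbourhood of the boundary
where $w>0$, and by \eqref{ode} it stays close afterwards. The ingoing expansion is
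negative along it. It is therefore admissible, with $\Sigma_h$ as close as we wish to
the value at the apparent horizon.

\subsection{The source term}

We now prove Lemma \ref{l2}. Constants $C$ depend only on $\cP$. We use
\eqref{lapse}, \eqref{basic}, \eqref{oneN} and $\rho\ge b^{-2}$. On the set $x\le3$ we
have $\Sigma\ge\max(\rho,\ell/3)$, so
\begin{equation}
\int_{x\le3}\Sigma^{-k}dq\le C\rho^{1-k},\qquad k=3,4. \label{volume}
\end{equation}
If $v=O(1/q)$, integrating $(N\ell v^2)_q$ and using $N_q\ge0$ gives the Hardy
inequality $\int Nv^2dq\le4\int N\ell^2v_q^2dq$. We apply it to $\Phi$ and to
$\min(x,3)-1$. As $\ell x_q=x\,\Sigma x_q$, the result is
\begin{equation}
\int N|\Phi|^2dq+\int_{x\le3}N(1-x)^2dq\le CJ. \label{hardy}
\end{equation}

\paragraph{A Green identity for $\alpha^1$.}
Fix a smooth compactly supported function $F(\Phi)$ equal to $\Phi^1$ near the
origin. The scalar equation $\Box\Phi=\frac12\nabla\cP$ implies
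\begin{equation}
|\Box F+2F|\le C\big(|\Phi|^2+\Sigma^2|\Phi_q|^2+|\Phi_n|^2/\Sigma^2\big),\qquad
N\Sigma^2\Box F=(N\Sigma^4F_q)_q-\partial_tF_n ,
\end{equation}
where $F_n=n(F)$. Fix also a smooth $\zeta(x)\in[0,1]$ equal to $1$ for $x\le2$ and to
$0$ for $x\ge3$. The function $G=N\zeta\,(\ell^2F_q+2\ell F)$ vanishes at $q_0$ and
tends to $\alpha^1$ at infinity. Its derivative is
\begin{equation}
\begin{split}
G_q={}&N\zeta'\,\ell x_q(\ell F_q+2F)
+N\zeta\big[x^2(\Box F+2F)+2(1-x^2)F+4\ell F_q\,\Sigma x_q\big]\\
&+2\zeta N_q\ell F+\frac{\zeta x^2}{\Sigma^2}\,\partial_tF_n .
\end{split}
\end{equation}
By \eqref{hardy} and \eqref{volume}, all terms but the last have integrals bounded by
$C(J+D/\rho^2)$. For the last term define
\[
V=\int\frac{\zeta x^2F_n}{\Sigma^2}dq,\qquad
U=\int_{x\le3}\frac{x|F_n|}{\Sigma^2}dq,\qquad |V|\le3U .
\]
From $\partial_tx=-(\dot q_0+xN\Pi)/\Sigma$ we get
$|\partial_t(\zeta x^2/\Sigma^2)|\le C(N|\Pi|+x\dot q_0)/\Sigma^3$, supported in
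$x\le3$. Also $\dot q_0/\rho=3\rho^{1/2}/b$. Therefore
\begin{equation}
|\alpha^1-\dot V|\le C\big(J+D/\rho^2+\rho^{1/2}U/b\big). \label{alphaV}
\end{equation}

\paragraph{A bound on $U$.}
The lapse may be small, so we need an estimate of $F_n$ that is not weighted by $N$.
Multiply \eqref{E4} by $\omega=\ell^2\Sigma^{-5}\exp(-\sqrt{1+|\Phi|^2})$ and integrate
the $\Sigma_{qq}$ term by parts. There are no boundary terms, and
\begin{align*}
\int\omega\frac{|\Phi_n|^2}{\Sigma^2}dq
&\le\int\omega\Big(\frac{4\Sigma_q}x-11\Sigma_q^2+2\Sigma_q\Sigma|\Phi_q|
-\Sigma^2|\Phi_q|^2+|\cP|\Big)dq\\
&\le\int\omega\big(x^{-2}+|\cP|\big)dq .
\end{align*}
The exponential dominates the polynomial $\cP$, and is bounded below on the support
of $F$. Hence
\begin{equation}
\int\frac{\ell^2F_n^2}{\Sigma^7}dq
\le C\int\Big(\frac1{\Sigma^3}+\frac{\ell^2}{\Sigma^5}\Big)dq
\le C\int q^{-4/3}dq\le C\rho^{-1/2}. \label{unweighted}
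\end{equation}
Insert $1=N+(1-N)$ in $U$. For the first part use Cauchy--Schwarz and
$2\int N|\Phi_n|^2dq\le D$. For the second use \eqref{oneN}, Cauchy--Schwarz and
\eqref{unweighted}. With \eqref{volume} this gives
\begin{equation}
U\le C\big(D^{1/2}\rho^{-3/2}+D\rho^{-7/4}\big),\qquad\text{and so}\qquad
b^4\rho^{1/2}U\le C(b^5D+1). \label{U}
\end{equation}

Now multiply \eqref{alphaV} by $b^5$ and integrate over $t$, using
$\int b^5\dot V\,dt=5\int b^4V\,dt-V(0)$. By \eqref{volume}, $|V(0)|\le C\Pi_*$. The
terms containing $U$ or $V$ under the integral are bounded by \eqref{U}. The lemma
follows. \qed

\end{document}
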